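\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\ind{{\bf 1}}
\newcommand\qed{\hfill $\square$\par\medskip}
\renewcommand\Re{{\rm Re}\,}

\title{\bf The exact threshold for composition operators on $H^2$ whose symbols have the same modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} \emph{Let $(\eps_n)$ be any non-increasing sequence of positive numbers. We prove that there are two symbols with the same modulus on the unit circle, one inducing a non-compact composition operator on $H^2$ and the other an operator with approximation numbers $O(\eps_n)$, if and only if $\sum (n\eps_n)^{-2}<\infty$. The two symbols can then be taken of the form $z\phi$ and $\phi$. This answers a question of Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza, and one of Kellay. We also show that every symbol $\phi$ can be multiplied by a Blaschke product so that the approximation numbers become, up to a factor $1\pm\eps$, the norms $\|\phi^n\|_2$. This determines, for $p\geq 2$, the moduli of the symbols of composition operators in the Schatten class $S_p$.}

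\section{Introduction}

J. Shapiro and P. Taylor proved in 1973 \cite{ST} that the modulus of the boundary function $\phi^\ast$ decides whether the composition operator $C_\phi$ is Hilbert-Schmidt on $H^2$. It does not decide whether $C_\phi$ is compact: a first example was given by P.~Lef\`evre, D.~Li, H.~Queff\'elec and L.~Rodr\'{\i}guez-Piazza in \cite{Mem}, and the main result of their paper \cite{LLQR} (Theorem~4.2 there) provides, for each $p>2$, symbols with $|\phi_1^\ast|=|\phi_2^\ast|$ such that $C_{\phi_1}$ is not compact and $C_{\phi_2}\in S_p$. In the present paper we find exactly how small $C_{\phi_2}$ can be in this situation. By Theorem~\ref{main}, given a non-increasing positive sequence $(\eps_n)$, such a pair exists with approximation numbers $a_n(C_{\phi_2})=O(\eps_n)$ if and only if
\begin{equation}\label{series}
\sum_{n=1}^\infty \frac{1}{n^2\eps_n^2}<\infty .
\end{equation}
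No regularity of the sequence is needed. For instance, the rate $n^{-1/2}(\log n)^\beta$ is possible for $\beta>1/2$ and impossible for $\beta=1/2$. The frontier thus lies strictly outside the Hilbert-Schmidt class.
\medskip

Two of the questions which close \cite{LLQR} are settled by this theorem. Question~3 asks whether one pair can serve for all $p>2$ at once: it can. Question~4, due to K.~Kellay, asks whether $C_{\phi\psi}$ is compact for every symbol $\psi$ as soon as $C_\phi$ is compact, or at least when $C_\phi\in S_p$ with $p>2$. The answer is negative, even for $\psi(z)=z$ and $C_\phi\in\bigcap_{p>2}S_p$. It becomes positive under the assumption $a_n(C_\phi)=O(\eps_n)$ precisely when \eqref{series} fails.
\medskip

Section~\ref{prelim} contains the tools: a decomposition of Carleson measures governed by one approximation number, an inequality for singular measures, and a construction of symbols. Section~\ref{same} is devoted to the main theorem.

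In Section~\ref{prescribed}, the modulus is given in advance. For every symbol $\phi$ we find a Blaschke product $B$ such that $a_{n+1}(C_{B\phi})$ equals $\|\phi^n\|_2$ up to a factor $1\pm\eps$ (Theorem~\ref{spread}). Hence, for $p\geq2$, some symbol with the modulus of $\phi$ induces an operator of $S_p$ if and only if $\sum\|\phi^n\|_2^p<\infty$ (Corollary~\ref{Sp}). We also describe, up to rearrangement, the moduli which allow non-compactness (Proposition~\ref{distribution}).
\medskip

Let us mention some related work. In \cite{LLQR} and \cite{Lens}, the values of particular symbols are spread around the circle by means of an explicit singular inner factor; Theorem~\ref{spread} carries out this idea for an arbitrary symbol. Precise results on regular symbols with one contact point are found in \cite{QS} and \cite{BEKM}. The effect of an inner factor on the singular parts of Aleksandrov measures also appears in the study of exposed points of the unit ball of $H^1$, by D.~Sarason \cite{Sar} and A.~Poltoratski \cite{Pol}. For this reason we claim no priority for the bare fact that an inner factor can destroy compactness; our contribution to Kellay's question is the Schatten class case and the exact rate.

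\section{Notation}

We write $\D$ for the open unit disc, $\T$ for the unit circle, $m$ for the normalized Lebesgue measure of $\T$, $P_z(\xi)=(1-|z|^2)/|\xi-z|^2$ for the Poisson kernel, and $P[\,\cdot\,]$ for Poisson integrals. The relation $A\lesssim B$ means $A\leq CB$ for a constant $C$.

A \emph{symbol} is an analytic map $\phi\colon\D\to\D$, and $C_\phi f=f\circ\phi$ for $f\in H^2$. Radial limits are marked by a star. Two symbols have \emph{the same modulus} if $|\phi_1^\ast|=|\phi_2^\ast|$ a.e.

For an operator $T$ between Hilbert spaces, $a_n(T)=\inf\{\|T-R\|\,;\ {\rm rank}\,R<n\}$ and $\|T\|_{S_p}^p=\sum_{n\geq1}a_n(T)^p$. If $\|Sx\|\leq\|Tx\|$ for all $x$, then $a_n(S)\leq a_n(T)$. For a Carleson measure $\mu$ on $\D$, $J_\mu\colon H^2\to L^2(\mu)$ is the inclusion. When $|\phi^\ast|<1$ a.e., which holds if $C_\phi$ is compact, the image $m_\phi$ of $m$ under $\phi^\ast$ is a Carleson measure on $\D$, and $a_n(C_\phi)=a_n(J_{m_\phi})$.

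For a half-open dyadic arc $I$ of $\T$, we put $|I|=m(I)$ and define the Carleson window and the Luecking set (see \cite{Lue}):
\[
W_I=\{r\xi\,;\ \xi\in I,\ 1-|I|\leq r<1\},\qquad R_I=\{z\in W_I\,;\ |z|<1-|I|/2\}.
\]
The arc $I=\T$ is allowed. The sets $R_I$ form a partition of $\D$, and $W_I=\bigcup_{J\subseteq I}R_J$.

If $\Theta$ is inner and $\Theta(0)=0$, then $\Theta^\ast$ preserves $m$, $C_\Theta$ is an isometry, and
\begin{equation}\label{inner}
P[g\circ\Theta^\ast]=P[g]\circ\Theta
\end{equation}
for every bounded Borel function $g$ on $\T$. In particular, $(f\circ\Theta)^\ast=f^\ast\circ\Theta^\ast$ a.e. for $f\in H^\infty$.
\medskip

We shall use the following four known results.
\smallskip

(A) \emph{Carleson's theorem} (see \cite{Gar}). There is an absolute constant $\kappa$, which we take to be an integer, such that $\|J_\mu\|^2\leq\kappa\tau$ whenever $\mu(W_I)\leq\tau|I|$ for all dyadic arcs $I$.
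\smallskip

(B) \emph{The angular derivative condition} (\cite{Shap}, \S~3.5). If $C_\phi$ is compact, then $(1-|\phi(z)|)/(1-|z|)\to\infty$ as $|z|\to1$.
\smallskip

(C) \emph{The criterion of Sarason and Shapiro-Sundberg} (see J.~Cima and A.~Matheson \cite{CM}). For $\alpha\in\T$, write
\[
\Re\frac{\alpha+\phi}{\alpha-\phi}=P[w_\alpha\,m+\sigma_\alpha],\qquad w_\alpha=\frac{1-|\phi^\ast|^2}{|\alpha-\phi^\ast|^2}\in L^1(\T),
\]
where $\sigma_\alpha$ is a positive singular measure. Then $C_\phi$ is compact if and only if $\sigma_\alpha=0$ for every $\alpha$.
\smallskip

(D) \emph{Slow Blaschke products} (\cite{Rev}, Theorem~3.1). If $\delta\colon(0,1)\to(0,1/2]$ tends to $0$ at $0$, there is a Blaschke product $B$ such that $1-|B(z)|\geq\delta(1-|z|)$ for $0<|z|<1$.

\section{Preliminaries}\label{prelim}

\subsection{Luecking sets and approximation numbers}

Our first lemma says that removing $O(n)$ Luecking sets brings the Carleson constant of $\mu$ down to the order of $a_n(J_\mu)^2$.

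\begin{lemma}\label{removal}
Let $\mu$ be a Carleson measure on $\D$, let $n\geq1$, and let $\tau>0$ satisfy $\tau\geq144\,\kappa\,a_n(J_\mu)^2$. There is a family $\mathcal B$ of at most $288\,\kappa^2n$ dyadic arcs such that the restriction $\mu_0$ of $\mu$ to $\D\setminus\bigcup_{I\in\mathcal B}R_I$ satisfies $\mu_0(W_I)\leq\tau|I|$ for every dyadic arc $I$.
\end{lemma}

\noindent{\bf Proof.} Fix $N\geq1$. We define a measure $\nu=\sum_Ic_I\,\mu_{|R_I}$, going from the short arcs to the long ones. If $|I|<2^{-N}$, put $c_I=0$. Otherwise, let $c_I$ be the largest number in $[0,1]$ for which $\nu(W_I)\leq\tau|I|$. It exists, since the windows of the two halves of $I$ carry together a mass at most $\tau|I|$. Let
\[
\mathcal B_N=\{I\,;\ |I|\geq2^{-N}\text{ and }c_I<1\}.
\]
Then $\nu\leq\mu$, $\|J_\nu\|^2\leq\kappa\tau$, and $\nu(W_I)=\tau|I|$ for $I\in\mathcal B_N$.

Ordered by inclusion, $\mathcal B_N$ is a finite forest. Let $\mathcal S$ be the set of its vertices having at most one child, and $s=\#\mathcal S$. A finite forest has at least as many leaves as vertices with two or more children, so $\#\mathcal B_N\leq2s$. Removing from each $I\in\mathcal S$ its child, if it has one, leaves pairwise disjoint sets of measure at least $|I|/2$. Therefore, for every dyadic arc $I$:
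\begin{equation}\label{packing}
\sum_{J\in\mathcal S,\ J\subseteq I}|J|\leq2|I|.
\end{equation}

Let $\xi_I$ be the midpoint of $I$, $z_I=(1-|I|)\xi_I\in R_I$, and $k_I(z)=|I|^{1/2}/(1-\overline{z_I}z)$. Define $V\colon\ell^2(\mathcal S)\to H^2$ by $Ve_I=k_I$. By \eqref{packing} and (A),
\[
\|V^\ast f\|^2=\sum_{I\in\mathcal S}|I|\,|f(z_I)|^2\leq2\kappa\,\|f\|_2^2.
\]
The operator $T=J_\nu V$ thus satisfies $\|T\|^2\leq2\kappa^2\tau$ and $a_n(T)^2\leq2\kappa\,a_n(J_\mu)^2\leq\tau/72$. On the other hand, $|1-\overline{z_I}z|\leq(2+\pi)|I|\leq6|I|$ on $W_I$, so $\|Te_I\|^2\geq\tau/36$ for $I\in\mathcal S$. Hence:
\[
\frac{s\tau}{36}\leq\|T\|_{S_2}^2=\sum_{j=1}^sa_j(T)^2\leq2\kappa^2\tau n+\frac{s\tau}{72}\,.
\]
This gives $s\leq144\,\kappa^2n$, and $\#\mathcal B_N\leq288\,\kappa^2n$.

Along a subsequence, the indicator functions of the $\mathcal B_N$ converge pointwise to that of a family $\mathcal B$, and $\#\mathcal B\leq288\,\kappa^2n$. For each $I$, the sum of the $\mu(R_J)$ over the arcs $J\subseteq I$ with $|J|\geq2^{-N}$ and $J\notin\mathcal B_N$ is at most $\tau|I|$. Fatou's lemma gives $\mu_0(W_I)\leq\tau|I|$. \qed

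\subsection{An inequality for singular measures}

A singular part in the Herglotz measure of a function forces its boundary values to be large. When $G$ is constant, the next lemma is a weak form of the classical estimates of Boole and of Hru\v{s}\v{c}\"ev and Vinogradov \cite{HV}. We need a threshold which varies from point to point.

\begin{lemma}\label{singular}
Let $U$ be analytic in $\D$ with $\Re U>0$, and let $\sigma$ be the singular part of the measure whose Poisson integral is $\Re U$. If $G\in H^\infty$, $\Re G>0$ and $|G(0)|^2\geq|U(0)|$, then:
\[
\sigma(\T)\leq6^4\int_\T\min\Big(|G^\ast|^2,\frac{|U^\ast|^2}{|G^\ast|^2}\Big)\,dm.
\]
\end{lemma}

\noindent{\bf Proof.} Let $Q$ be the principal square root of $U$. The arguments of $Q$ and $G$ differ by less than $3\pi/4$, so $|Q+G|\geq\cos(3\pi/8)(|Q|+|G|)\geq(|Q|+|G|)/3$. The analytic function $K=G^2Q^4/(Q+G)^4$ therefore satisfies:
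\begin{equation}\label{K}
|K|\leq3^4\min\big(|G|^2,|U|^2/|G|^2\big).
\end{equation}
In particular $K\in H^\infty$. At the points where $|Q|=|G|$, we have
\[
P[\sigma]\leq|U|\leq16\,|K|\leq16\,P[|K^\ast|],
\]
so the harmonic function $v=P[\sigma]-16\,P[|K^\ast|]$ is non-positive there.

Let $v_0=\max(v,0)$ on $\{|Q|\leq|G|\}$, and $v_0=0$ on the rest of $\D$. By what precedes, $v_0$ is continuous. It is subharmonic on the open set $\{|Q|<|G|\}$, non-negative, and zero outside this set; hence it is subharmonic in $\D$. It is bounded, because $v\leq|U|\leq\|G\|_\infty^2$ where $|Q|\leq|G|$. Finally $0\leq v_0\leq P[\sigma]$, so its radial limits vanish a.e. Dominated convergence gives
\[
v_0(0)\leq\lim_{r\to1}\int_\T v_0(r\xi)\,dm(\xi)=0.
\]
Since $|Q(0)|\leq|G(0)|$, this means that $v(0)\leq0$, \emph{i.e.} $\sigma(\T)\leq16\int|K^\ast|\,dm$. We conclude with \eqref{K}. \qed

\subsection{A construction of symbols}

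Non-compactness will come from the following standard observation.

\begin{lemma}\label{outer}
Let $F\geq0$ be a non-zero function in $L^1(\T)$ with $\int_{-\pi}^\pi F(\e^{it})\,t^{-2}\,dt<\infty$, and let $\Phi$ be an outer function with $|\Phi^\ast|=\e^{-F}$. Then neither $C_\Phi$ nor $C_{z\Phi}$ is compact.
\end{lemma}

\noindent{\bf Proof.} For $0<r<1$ and $\xi\in\T$ we have $|\xi-1|\leq2|\xi-r|$. Hence
\[
1-|\Phi(r)|\leq P[F](r)\leq8(1-r)\int_\T\frac{F(\xi)}{|\xi-1|^2}\,dm(\xi)\lesssim1-r,
\]
and also $1-|r\Phi(r)|\lesssim1-r$. Now use (B). \qed

Composing a symbol on the right with an inner function which fixes $0$ does not change its pull-back measure. If the inner function is slow, however, a subsequent division by $z$ spreads this measure almost evenly in all directions.

\begin{lemma}\label{division}
Let $\chi$ be a symbol with $\chi(0)=0$. Assume that $|\chi^\ast|=r_k$ a.e. on $A_k$, where the Borel sets $A_k$, $k\geq0$, form a partition of $\T$ up to a null set, $0<r_k<1$ and $r_k\to1$. Let $\omega_k\geq4$ tend to infinity. Then there is an inner function $\Theta$, with $\Theta(0)=0$, such that $\phi(z)=\chi(\Theta(z))/z$ is a symbol and:
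\begin{equation}\label{upper}
a_{n+1}(C_\phi)^2\leq\sum_{k=0}^\infty\omega_k\,m(A_k)\,r_k^n,\qquad n\geq0.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Put $s_k=\sqrt{r_k}$ and $\delta(t)=\max\{2/\omega_k\,;\ 1-s_k\leq t\}$. Then $0<\delta\leq1/2$, and $\delta(t)\to0$ as $t\to0$. Let $B$ be given by (D), and $\Theta=zB$. We have:
\begin{equation}\label{slow}
\frac{2}{1-|\Theta(z)|}\leq\omega_k\qquad\text{for }|z|=s_k.
\end{equation}
By Schwarz's lemma $|\phi|\leq1$. Moreover $\phi^\ast(\xi)=\bar\xi\,\chi^\ast(\Theta^\ast(\xi))$ has modulus less than $1$ a.e., so $\phi$ is a symbol.

Fix $f\in z^nH^2$ with $\|f\|_2=1$, fix $k$, and write $s=s_k$. If $|\zeta|=s^2$, the function $z\mapsto|f(\bar z\zeta/s)|^2$ is subharmonic near $\overline\D$. Evaluating it at $s\xi$, where $\xi\in\T$, and using $P_{s\xi}(v)=P_{sv}(\xi)$, we get:
\begin{equation}\label{subh}
|f(\bar\xi\zeta)|^2\leq\int_\T|f(\bar v\zeta/s)|^2P_{sv}(\xi)\,dm(v).
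\end{equation}
Set $g_v(\alpha)=|f(\bar v\chi^\ast(\alpha)/s)|^2$ for $\alpha\in A_k$, and $g_v(\alpha)=0$ otherwise. We take $\zeta=\chi^\ast(\Theta^\ast(\xi))$ in \eqref{subh}, integrate in $\xi$, and use \eqref{inner} and \eqref{slow}:
\begin{align*}
\int_{\{\Theta^\ast\in A_k\}}|f\circ\phi^\ast|^2\,dm
&\leq\int_\T P[g_v\circ\Theta^\ast](sv)\,dm(v)=\int_\T P[g_v]\big(\Theta(sv)\big)\,dm(v)\\
&\leq\omega_k\int_\T\int_\T g_v(\alpha)\,dm(\alpha)\,dm(v)\\
&=\omega_k\,m(A_k)\sum_{j\geq n}|\hat f(j)|^2r_k^j\leq\omega_k\,m(A_k)\,r_k^n.
\end{align*}
Summing over $k$ bounds the squared norm of $C_\phi$ on $z^nH^2$. As this subspace has codimension $n$, \eqref{upper} follows. \qed

\section{Composition operators with symbols of equal modulus}\label{same}

We can now state the main result.

\begin{theorem}\label{main}
For a non-increasing sequence $(\eps_n)_{n\geq1}$ of positive numbers, the following are equivalent:
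\begin{itemize}
\item[$(a)$] $\sum_{n\geq1}(n\eps_n)^{-2}<\infty$;
\item[$(b)$] there is a symbol $\phi$ such that $a_n(C_\phi)=o(\eps_n)$ and $C_{z\phi}$ is not compact;
\item[$(c)$] there are symbols $\phi_1$, $\phi_2$ with the same modulus such that $C_{\phi_1}$ is not compact and $a_n(C_{\phi_2})=O(\eps_n)$.
\end{itemize}
\end{theorem}

Clearly $(b)$ implies $(c)$. That $(c)$ implies $(a)$ is contained in the next theorem, which needs only an inequality between the moduli.

\begin{theorem}\label{necessary}
Let $\phi_1$, $\phi_2$ be symbols such that $|\phi_1^\ast|\leq|\phi_2^\ast|$ a.e. If $C_{\phi_1}$ is not compact, then:
\[
\sum_{n=1}^\infty\frac{1}{n^2\,a_n(C_{\phi_2})^2}<\infty.
\]
\end{theorem}

Since $\sum_{n\geq2}n^{-1}(\log n)^{-2\beta}$ converges exactly for $\beta>1/2$, we obtain the answers to Questions~3 and~4 of \cite{LLQR}:

\begin{corollary}
{\rm 1)} For every $\beta>1/2$, there is a symbol $\phi$ such that $C_{z\phi}$ is not compact and $a_n(C_\phi)=O\big(n^{-1/2}(\log n)^\beta\big)$. In particular $C_\phi\in S_p$ for all $p>2$.

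{\rm 2)} If $a_n(C_\phi)=O\big(n^{-1/2}(\log n)^{1/2}\big)$, then every symbol with the same modulus as $\phi$ induces a compact operator, and $C_{\phi\psi}$ is compact for every symbol $\psi$.
\end{corollary}

\noindent{\bf Proof of Theorem~\ref{necessary}.} Write $a_n=a_n(C_{\phi_2})$. As $C_{\phi_1}$ is not compact, $\|\phi_2\|_\infty\geq\|\phi_1\|_\infty=1$. So $\phi_2$ is not constant, $C_{\phi_2}$ is injective, and $a_n>0$ for all $n$. There is nothing to prove unless $a_n\to0$, which we assume. Then $|\phi_2^\ast|<1$ a.e., and the sets $A_I=\{\phi_2^\ast\in R_I\}$ form a partition of $\T$, up to a null set.

By (C), there is $\alpha\in\T$ such that $U=(\alpha+\phi_1)/(\alpha-\phi_1)$ satisfies $\Re U=P[w\,m+\sigma]$ with $\sigma$ singular and non-zero. The hypothesis on the moduli gives:
\begin{equation}\label{modulus}
(1-|\phi_2^\ast|)\,|U^\ast|^2\leq4\,\frac{1-|\phi_1^\ast|^2}{|\alpha-\phi_1^\ast|^2}=4w\qquad\text{a.e.}
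\end{equation}
Put $w_I=\int_{A_I}w\,dm$. Since $1-|z|>|I|/2$ on $R_I$, we have:
\begin{equation}\label{wI}
\int_{A_I}|U^\ast|^2\,dm\leq\frac{8w_I}{|I|}\qquad\text{and}\qquad\sum_Iw_I=\int_\T w\,dm<\infty.
\end{equation}

\emph{Choice of a threshold.} Fix $n$, let $\tau=144\,\kappa\,a_n^2$, and let $\mathcal B$ and $\mu_0$ be given by Lemma~\ref{removal} for $\mu=m_{\phi_2}$. Define numbers $b_I\geq0$ and a step function $b$ on $\T$ by:
\[
b_I^2=\frac{1}{|I|}\sqrt{\frac{w_I}{\tau}}\,,\qquad b=\Big(|U(0)|+\sum_{I\in\mathcal B}b_I^2\,\ind_I\Big)^{1/2}.
\]
Let $g_0$ be the analytic function with $\Re g_0=P[b]$ and $g_0(0)$ real; then $\|g_0\|_2^2\leq2\|b\|_2^2$. There is an absolute constant $c>0$ such that $P[\ind_I]\geq2c$ on $R_I$, so $\Re g_0\geq2c\,b_I$ on $R_I$ for $I\in\mathcal B$. These finitely many sets are relatively compact in $\D$. Hence, for $r<1$ close enough to $1$, the bounded function $g(z)=g_0(rz)$ satisfies:
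\begin{gather}
\Re g\geq|U(0)|^{1/2}\ \text{ on }\D,\qquad\Re g\geq c\,b_I\ \text{ on }R_I\quad(I\in\mathcal B),\label{g1}\\
\|g\|_2^2\leq2|U(0)|+2\sum_{I\in\mathcal B}\sqrt{w_I/\tau}.\label{g2}
\end{gather}

\emph{Estimate of the singular mass.} We apply Lemma~\ref{singular} to $G=g\circ\phi_2$. We bound the minimum by its second term on the sets $A_I$ with $I\in\mathcal B$, and by its first term elsewhere:
\[
6^{-4}\sigma(\T)\leq\int_\D|g|^2\,d\mu_0+\sum_{I\in\mathcal B}\int_{A_I}\frac{|U^\ast|^2}{|G^\ast|^2}\,dm.
\]
By (A) and \eqref{g2}, the first integral is at most $2\kappa\tau|U(0)|+2\kappa\sum_{I\in\mathcal B}\sqrt{\tau w_I}$. By \eqref{wI} and \eqref{g1}, the integral over $A_I$ is at most $8c^{-2}\sqrt{\tau w_I}$ (it vanishes if $w_I=0$). Thus, with an absolute constant:
\begin{equation}\label{key}
\sigma(\T)\lesssim a_n^2\,|U(0)|+a_n\sum_{I\in\mathcal B}\sqrt{w_I}.
\end{equation}

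\emph{Summation.} Let $x_1\geq x_2\geq\cdots$ be the non-increasing rearrangement of the square summable family $(\sqrt{w_I})$, indexed by all dyadic arcs. It does not depend on $n$. As $\#\mathcal B\leq288\,\kappa^2n$, the sum in \eqref{key} is at most $288\,\kappa^2(x_1+\cdots+x_n)$. Since $a_n\to0$, the term $a_n^2|U(0)|$ can be absorbed in the left-hand side for large $n$, and then:
\[
\frac{\sigma(\T)}{n\,a_n}\lesssim\frac{x_1+\cdots+x_n}{n}\,.
\]
By Hardy's inequality, the right-hand side is square summable. \qed

\noindent{\bf Proof of Theorem~\ref{main}.} It remains to show that $(a)$ implies $(b)$. Put $E_k=2^k\eps_{2^k}^2$ for $k\geq0$. By monotonicity, $\sum_{2^k\leq n<2^{k+1}}(n\eps_n)^{-2}\geq1/(4E_k)$, so $\sum1/E_k<\infty$.
\smallskip

\emph{Regularization.} Choose integers $0=k_0<k_1<\cdots$ with $\sum_{k\geq k_i}1/E_k\leq2^{-i}$ for $i\geq1$, and put $\omega_k=2^{2+i/4}$ for $k_i\leq k<k_{i+1}$. Then $4\leq\omega_k\to\infty$, $\omega_k\leq2^{|k-j|/4}\omega_j$ for all $j,k$, and $\sum\omega_k^2/E_k<\infty$. Set:
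\[
y_k=\sum_{j=0}^\infty2^{-|k-j|/2}\,\frac{\omega_j^2}{E_j}\,,\qquad t_k=2^{-k}\,\frac{y_0}{y_k}\,.
\]
We have $\sum y_k<\infty$, $y_k\geq\omega_k^2/E_k$ and $y_j\leq2^{|k-j|/2}y_k$. Consequently $t_0=1$, $t_{k+1}\leq t_k/\sqrt2$, and:
\begin{equation}\label{tk}
\sum_{k=0}^\infty\frac{2^{-k}}{t_k}<\infty,\qquad\omega_kt_k\leq2^{j-k+\frac34|j-k|}\,\omega_jt_j,\qquad\omega_jt_j\leq\frac{y_0\,\eps_{2^j}^2}{\omega_j}\,.
\end{equation}

\emph{The symbol.} Let $A_k=\{\e^{it}\,;\ \pi t_{k+1}<|t|\leq\pi t_k\}$, let $F=2^{-k}$ on $A_k$, and let $\chi=z\Phi$, where $\Phi$ is outer with $|\Phi^\ast|=\e^{-F}$. By \eqref{tk},
\[
\int_{-\pi}^\pi\frac{F(\e^{it})}{t^2}\,dt\leq\frac2\pi\sum_{k=0}^\infty\frac{2^{-k}}{t_{k+1}}<\infty,
\]
so $C_\chi$ is not compact, by Lemma~\ref{outer}. Let $\Theta$ and $\phi$ be given by Lemma~\ref{division}, with $r_k=\exp(-2^{-k})$. Since $C_\Theta$ is an isometry, $C_{z\phi}=C_\Theta C_\chi$ is not compact.
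\smallskip

\emph{Approximation numbers.} If $j\geq1$ and $2^{j-1}<n\leq2^j$, then \eqref{upper}, \eqref{tk} and $m(A_k)\leq t_k$ give:
\[
a_n(C_\phi)^2\leq\sum_{k=0}^\infty\omega_kt_k\exp(-2^{j-k-1})
\leq\frac{y_0\,\eps_{2^j}^2}{\omega_j}\sum_{l\in\Z}2^{l+\frac34|l|}\exp(-2^{l-1}).
\]
The last series converges, $\eps_{2^j}\leq\eps_n$, and $\omega_j\to\infty$. Hence $a_n(C_\phi)=o(\eps_n)$. \qed

\noindent{\bf Remark.} In $(b)$, the factor $z$ may be replaced by any prescribed non-constant inner function $\psi$. Indeed, $C_\psi$ is bounded and bounded below, and $\psi\cdot(\phi\circ\psi)=(z\phi)\circ\psi$, so the symbol $\phi\circ\psi$ has the required properties.

\section{Symbols with a prescribed modulus}\label{prescribed}

The numbers $\|\phi^n\|_2=\|C_\phi(z^n)\|_2$ depend only on $|\phi^\ast|$. They would be the approximation numbers of $C_\phi$ if the powers of $\phi$ were orthogonal. We show that a Blaschke factor always brings us arbitrarily close to that case.

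\begin{theorem}\label{spread}
Let $\phi\not\equiv0$ be a symbol and $0<\eps<1$. There is a Blaschke product $B$ such that:
\begin{equation}\label{twosided}
(1-\eps)\,\|\phi^n\|_2\leq a_{n+1}(C_{B\phi})\leq(1+\eps)\,\|\phi^n\|_2\qquad\text{for all }n\geq0.
\end{equation}
If $\|\phi\|_\infty=1$ and $|\phi^\ast|<1$ a.e., one can have in addition $a_{n+1}(C_{B\phi})/\|\phi^n\|_2\to1$.
\end{theorem}

\begin{corollary}\label{Sp}
Let $\phi$ be a symbol, and let $\psi$ run over the symbols with the same modulus as $\phi$. Then:
\[
\sum_{n=0}^\infty\|\phi^n\|_2^p=
\begin{cases}
\ \inf_\psi\|C_\psi\|_{S_p}^p&\text{if }2\leq p<\infty,\\[2pt]
\ \sup_\psi\|C_\psi\|_{S_p}^p&\text{if }0<p\leq2.
\end{cases}
\]
For $p\geq2$, the series converges if and only if some $C_\psi$ is in $S_p$. For $p\leq2$, it converges if and only if every $C_\psi$ is in $S_p$.
\end{corollary}

\noindent{\bf Proof.} For a unit vector $x$, Jensen's inequality gives $\|Tx\|^p\leq\langle|T|^px,x\rangle$ if $p\geq2$, and the reverse inequality if $p\leq2$. Take $T=C_\psi$, $x=z^n$, and sum over $n$: the series is at most $\|C_\psi\|_{S_p}^p$ in the first case, and at least $\|C_\psi\|_{S_p}^p$ in the second. The rest follows from \eqref{twosided}, the case $\phi\equiv0$ being trivial. \qed

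For example, if $\phi(z)=(1+z)/2$, then $\|\phi^n\|_2\sim(\pi n)^{-1/4}$; so its modulus is that of a symbol inducing an operator of $S_p$ exactly when $p>4$.
\medskip

The proof of Theorem~\ref{spread} rests on the following lemma, which we prove afterwards. It is a random version of Carath\'eodory's approximation by finite Blaschke products. A different randomization of the same formula is used by X.~Fu, K.~Guo, D.~Li and Y.~Qiu \cite{FGLQ} to construct independent inner functions. We shall apply the lemma to outer functions attached to the level sets of $|\phi^\ast|$; products of such functions serve as weights in \cite{Weights}, Theorem~3.1.

\begin{lemma}\label{random}
Let $F$ be a polynomial with $\|F\|_\infty<1$ and let $L\geq1$ be an integer. There is a random finite Blaschke product $b$, with $b(0)=F(0)$, such that for all $k\geq1$ and $g\in L^2(\T)$:
\[
\E\,\Big|\int_\T(b^k-F^k)\,g\,dm\Big|^2\leq\frac{\|g\|_2^2}{L}\,.
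\]
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{spread}.} We omit the stars on boundary values. Put $\psi=B\phi$, and let $\Gamma$ be the Gram matrix of the unit vectors $\psi^n/\|\phi^n\|_2$, $n\geq0$. We shall find $B$ such that $\|\Gamma-{\rm Id}\|\leq\eps$ on $\ell^2$. Multiplying $\phi$ by a positive constant does not change $\Gamma$, so we may assume for this purpose that $\|\phi\|_\infty=1$. Put $u=|\phi|$ on $\T$ and $M_q=\int u^q\,dm$; then $M_q^{1/q}\to1$. Fix $0<\eta<1/2$.
\smallskip

\emph{Construction of $B$.} For $j\geq0$, let $\rho_j=1-2^{-j-1}$ and $D_j=\{1-2^{-j}\leq u<\rho_j\}$. Since $\sum m(D_j)\leq1$, we can choose $\delta_j\in(0,\eta]$, tending to $0$, such that $\sum m(D_j)\log(1/\delta_j)<\infty$. Since $M_q^{1/q}\to1$, we can also choose integers $L_j$ such that:
\begin{equation}\label{Lj}
L_j^{-1/2}\sum_{n\geq0,\ k\geq1}(k+1)\,\frac{\rho_j^{2n+k}}{M_{2n+k}}\leq2^{-j-1}\eta.
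\end{equation}
Let $O_j$ be the outer function with modulus $\delta_j$ on $D_j$ and $1$ elsewhere, and with $O_j(0)=\delta_j^{m(D_j)}$. A Fej\'er mean of $O_j$ of high order, multiplied by a constant slightly less than $1$, is a polynomial $F_j$ such that:
\[
\|F_j\|_\infty<1,\qquad F_j(0)\geq\rho_j\,O_j(0),\qquad\|F_j-O_j\|_1\leq L_j^{-1/2}.
\]
Let $b_j$ be given by Lemma~\ref{random} for $F_j$ and $L_j$, the $b_j$ being independent. As $b_j(0)=F_j(0)>0$ and $\prod F_j(0)>0$, the formula $B=z\prod_{j\geq0}b_j$ always defines a Blaschke product. The partial products converge in $H^2$, so the integrals below are measurable functions of the random parameters.
\smallskip

\emph{Scalar products.} Let $n\geq0$, $k\geq1$ and $q=2n+k$. We have $\langle\psi^{n+k},\psi^n\rangle=\int\psi^ku^{2n}\,dm$. The function $g=\ind_{D_j}(\psi/b_j)^ku^{2n}$ is independent of $b_j$, and $|g|=\ind_{D_j}u^q\leq\rho_j^q$. Moreover:
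\[
\Big|\int_{D_j}\psi^ku^{2n}\,dm\Big|=\Big|\int_\T b_j^k\,g\,dm\Big|\leq\delta_j^k\int_{D_j}u^q\,dm+X_{j,n,k},
\]
where $X_{j,n,k}=|\int(b_j^k-O_j^k)g\,dm|$. Lemma~\ref{random}, applied conditionally on the other factors, and the inequality $|F_j^k-O_j^k|\leq k|F_j-O_j|$ give:
\[
\E X_{j,n,k}\leq(k+1)\,\rho_j^q\,L_j^{-1/2}.
\]
Put $e_{n,k}=\sum_jX_{j,n,k}/M_{2n+k}$. By \eqref{Lj}, the expectation of $\sum_{n,k}e_{n,k}$ is at most $\eta$. We fix a realization for which $\sum_{n,k}e_{n,k}\leq\eta$. Summing over $j$, we get:
\begin{equation}\label{entries}
\frac1{M_q}\Big|\int_{\{u<1\}}\psi^ku^{2n}\,dm\Big|\leq\eta^{k-1}\beta_q+e_{n,k},\qquad\beta_q=\frac1{M_q}\sum_{j\geq0}\delta_j\int_{D_j}u^q\,dm.
\end{equation}
Here $\beta_q\leq\eta$. Also $\beta_q\to0$, because $\delta_j\to0$ and $\rho_j^q/M_q\to0$ for each fixed $j$.
\smallskip

\emph{The Gram matrix.} By the Cauchy-Schwarz inequality, $M_q\leq\|\phi^n\|_2\|\phi^{n+k}\|_2$. If $u<1$ a.e., \eqref{entries} therefore gives $|\Gamma_{n,n+k}|\leq\eta^{k-1}\beta_{2n+k}+e_{n,k}$. The part of $\Gamma$ above the diagonal is thus the sum of a matrix whose entries have total absolute sum at most $\eta$, and of compact weighted shifts of norms at most $\eta^k$, $k\geq1$. As $\Gamma$ is Hermitian, $\Gamma-{\rm Id}$ is compact and has norm at most $6\eta$.

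If $\gamma=m(\{u=1\})>0$, we use $\psi(0)=0$ to write:
\[
\int_{\{u=1\}}\psi^ku^{2n}\,dm=\int_{\{u=1\}}\psi^k\,dm=-\int_{\{u<1\}}\psi^k\,dm.
\]
By \eqref{entries} with $n=0$, and since $\gamma\leq M_q\leq1$, this adds at most $(\eta^k+e_{0,k})/\gamma$ to the bound for $|\Gamma_{n,n+k}|$, uniformly in $n$. Hence $\|\Gamma-{\rm Id}\|\leq6\eta(1+1/\gamma)$. In both cases $\|\Gamma-{\rm Id}\|\leq\eps$ if $\eta$ was chosen small enough.
\smallskip

\emph{Conclusion.} Return to the original $\phi$, and let $\Delta$ be the diagonal operator $z^n\mapsto\|\phi^n\|_2\,z^n$. The bound on $\Gamma$ gives $(1-\eps)\|\Delta f\|_2\leq\|C_\psi f\|_2\leq(1+\eps)\|\Delta f\|_2$, for polynomials and then for all $f\in H^2$. As $a_{n+1}(\Delta)=\|\phi^n\|_2$, we get \eqref{twosided}.

Assume finally that $\|\phi\|_\infty=1$ and $u<1$ a.e. By compactness, the norm $\theta_l$ of the compression of $\Gamma-{\rm Id}$ to the indices $\geq l$ tends to $0$. Restricting $C_\psi$ to the span of $z^l,\ldots,z^{l+n}$, and to $z^nH^2$, we obtain:
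\[
(1-\theta_l)\,\|\phi^{n+l}\|_2\leq a_{n+1}(C_\psi)\leq(1+\theta_n)\,\|\phi^n\|_2.
\]
The sequence $(M_q)$ is log-convex and $M_q^{1/q}\to1$, so $\|\phi^{n+l}\|_2/\|\phi^n\|_2\to1$ for fixed $l$. It remains to let $n$, and then $l$, go to infinity. \qed

\noindent{\bf Proof of Lemma~\ref{random}.} Let $F$ have degree at most $d$. Take independently $N$ uniform in $\{d+1,\ldots,d+L\}$ and $\zeta$ uniform in $\T$, and set:
\[
b(z)=\frac{F(z)+\zeta z^N}{1+\zeta z^N\,\overline{F(1/\bar z)}}\,.
\]
The function $z^N\overline{F(1/\bar z)}$ is a polynomial which vanishes at $0$ and has norm $\|F\|_\infty<1$. So $b$ is analytic near $\overline\D$, $b(0)=F(0)$, and $|b|=1$ on $\T$: it is a finite Blaschke product. For $\xi\in\T$ and $|v|\leq1$, we have a uniformly convergent expansion
\[
\bigg(\frac{F(\xi)+v}{1+\overline{F(\xi)}\,v}\bigg)^k=F(\xi)^k+\sum_{l\geq1}c_l(\xi)\,v^l,
\]
and $\sum_l|c_l(\xi)|^2\leq1$, since the left-hand side is an inner function of $v$. With $v=\zeta\xi^N$, this gives $\int(b^k-F^k)g\,dm=\sum_{l\geq1}\zeta^l\,\widehat{c_lg}(-Nl)$. By orthogonality in $\zeta$, and then by Bessel's inequality, the expectation to be estimated equals
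\[
\frac1L\sum_{l\geq1}\sum_{N=d+1}^{d+L}|\widehat{c_lg}(-Nl)|^2\leq\frac1L\sum_{l\geq1}\|c_lg\|_2^2\leq\frac{\|g\|_2^2}{L}\,,
\]
as claimed. \qed

We end this section with the other half of the problem: which moduli allow non-compactness? For regular outer symbols with one contact point, compare \cite{BEKM} and \cite{QS}. Put $d_\phi(h)=m(\{|\phi^\ast|>1-h\})$.

\begin{proposition}\label{distribution}
Let $\phi$ be a symbol with $|\phi^\ast|<1$ a.e. There is a symbol $\psi$ such that $|\psi^\ast|$ has the same distribution as $|\phi^\ast|$ and $C_\psi$ is not compact if and only if:
\begin{equation}\label{integral}
\int_0^1\frac{dh}{d_\phi(h)}<\infty.
\end{equation}
\end{proposition}

\noindent{\bf Proof.} Suppose that $\psi$ exists. Then $d_\phi=d_\psi$ is positive and tends to $0$ at $0$. Let $U$, $w$ and $\sigma\neq0$ be attached to $\psi$ as in the proof of Theorem~\ref{necessary}, and put $u=|\psi^\ast|$. As in \eqref{modulus}, $(1-u)|U^\ast|^2\leq4w$. For $\lambda\geq|U(0)|$, Lemma~\ref{singular} with $G=\sqrt\lambda$ gives:
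\[
6^{-4}\sigma(\T)\leq\lambda\,d_\phi(h)+\frac4\lambda\int_{\{1-u\geq h\}}\frac{w}{1-u}\,dm.
\]
For small $h$ we may take $\lambda=6^{-4}\sigma(\T)/(2d_\phi(h))$, and we get:
\[
\frac{\sigma(\T)^2}{d_\phi(h)}\lesssim\int_{\{1-u\geq h\}}\frac{w}{1-u}\,dm.
\]
The integral of the right-hand side over $0<h<1$ is $\int w\,dm<\infty$, and \eqref{integral} follows.

Conversely, assume \eqref{integral}. Then $\phi\not\equiv0$, so $\log(1/|\phi^\ast|)$ is integrable. Let $F(\e^{it})$ be its rearrangement which is even in $t$ and non-decreasing on $[0,\pi]$. For $0<s\leq1$ we have $m(\{F\leq s\})\geq d_\phi(s/2)$, so $F(\e^{it})>s$ implies $|t|\geq\pi d_\phi(s/2)$. Hence:
\[
\int_{-\pi}^\pi\frac{\min(F(\e^{it}),1)}{t^2}\,dt\leq\frac2\pi\int_0^1\frac{ds}{d_\phi(s/2)}<\infty.
\]
Since $F$ is integrable and $F(\e^{it})\leq1$ near $t=0$, Lemma~\ref{outer} applies, and we take $\psi=\Phi$. \qed

\noindent{\bf Remark.} Theorem~4.1 of \cite{LLQR} gives, for $1<\alpha<2$, symbols with the same modulus such that $C_{\phi_1}$ is not compact and $m_{\phi_2}(W_I)\lesssim|I|^\alpha$, and it is observed there that $\alpha>2$ is impossible. The remaining value $\alpha=2$ is impossible as well, since it gives $d_{\phi_2}(h)\lesssim h$, which contradicts \eqref{integral}.

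\section{Questions}

Two problems are left open by these results.
\smallskip

{\bf 1.} Corollary~\ref{Sp} deals with the modulus itself, but Proposition~\ref{distribution} only with its distribution. Is there an explicit condition on $|\phi^\ast|$ equivalent to the compactness of $C_\psi$ for all symbols $\psi$ with the same modulus as $\phi$?
\smallskip

{\bf 2.} Theorem~\ref{main} concerns upper bounds. For which sequences satisfying \eqref{series} can one find $\phi$ such that $C_{z\phi}$ is not compact and $\eps_n\lesssim a_n(C_\phi)\lesssim\eps_n$?

\end{document}
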